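\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hf}{{\textstyle\frac12}}
\newcommand{\qt}{{\textstyle\frac14}}
\newcommand{\st}[1]{\medskip\noindent{\bf #1}}
\title{Exact Quantization of the Top of S.~Kowalevskaya}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}\noindent
We determine the joint spectrum of the quantum Kowalevskaya top and gyrostat
for every field strength and every value of the area integral. A pair of
numbers lies in the spectrum if and only if an explicit ordinary differential
equation of fourth order has two independent solutions that are single-valued
up to a prescribed sign.
\end{abstract}

\noindent
The tops of Euler, Lagrange and Kowalevskaya \cite{Ko} all remain integrable
in quantum mechanics. For the first two the spectrum is found from an ordinary
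differential equation of second order, and for the Goryachev--Chaplygin top it
is found from a three-term recurrence \cite{K82,Sk}. For the Kowalevskaya top
an operator commuting with the Hamiltonian has been known since 1933
\cite{La}, and Lax representations were given in \cite{Pe,RS}. The spectrum,
however, has been known only asymptotically: in weak and strong fields, and in
the semiclassical approximation \cite{KK}\footnote{See also \cite{AMS} for the
quantum problem, \cite{KT} for an $r$-matrix description at zero area
integral, and \cite{Ku} for the classical separation of variables. We know of
no earlier exact quantization conditions for this top.}. Here we give exact
quantization conditions, and we prove that their solutions are precisely the
points of the spectrum\footnote{The form of the answer is modelled on the
quantization of the Toda chain \cite{Gu,PG} and on the description of Gaudin
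spectra by differential equations without monodromy \cite{Fr,MTV,FFR}. The Lax
matrix of \cite{RS} makes the top a twisted Gaudin model with two irregular
points, acting in an infinite-dimensional space. For twisted models with
irregular points such a description was asked for in \cite{VY}. Our proof does
not use these theories.}.

\medskip
{\bf 1.} Let $J_k$, $p_k$ $(k=1,2,3)$ be the generators of $e(3)$, with
\[
[J_j,J_k]=i\varepsilon_{jkm}J_m,\quad [J_j,p_k]=i\varepsilon_{jkm}p_m,\quad
[p_j,p_k]=0,\quad p\cdot p=1,\quad p\cdot J=\ell ,
\]
and put $J_\pm=J_1\pm iJ_2$, $p_\pm=p_1\pm ip_2$. In a unitary representation
$2\ell$ is an integer. We take $\ell\ge0$, since changing the signs of
$J_1,J_2,p_3,\ell$ does not affect the operators below. The representation
space $\mathcal H$ consists of the square integrable functions on the sphere
$|\xi_1|^2+|\xi_2|^2=1$ such that $f(e^{i\alpha}\xi)=e^{2i\ell\alpha}f(\xi)$.
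Here
\[
p_+=2\xi_1\bar\xi_2,\qquad p_3=|\xi_1|^2-|\xi_2|^2,\qquad
J_+=\xi_1\partial_{\xi_2}-\bar\xi_2\partial_{\bar\xi_1}.
\]
It has the usual basis of polynomials $|j,m\rangle$, where
$j=\ell,\ell+1,\dots$ and $m=-j,\dots,j$.

For parameters $a,b,\nu$ put
\[
A=J^2+\qt,\quad Y=J_3+\nu,\quad V=-ap_+-bp_-,\quad U=-ap_++bp_-,\quad
G=aJ_++bJ_- ,
\]
and, with braces denoting the anticommutator,
\begin{equation}\label{HK}
H=A+Y^2+V,\qquad K=AY^2+K_1+\qt U^2,\qquad
K_1=\qt\{Y,[A,U]\}+\qt V-\ell G .
\end{equation}
The physical case is $a=b=c$, with $c$ and $\nu$ real. Then
\[
H=J_1^2+J_2^2+2J_3^2+2\nu J_3-2cp_1+\nu^2+\qt .
\]
This is the Kowalevskaya top if $\nu=0$, and the gyrostat of \cite{Ye,K87} if
$\nu\ne0$. The operator $H$ is elliptic and self-adjoint, with compact
resolvent, and $K$ is symmetric. For $\nu=0$ their classical limits are the
trace and the determinant of Perelomov's $2\times2$ Lax matrix $L$ \cite{Pe}.

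Let us verify that $[H,K]=0$ for all $a,b,\nu,\ell$. The relations of $e(3)$
give $[Y,V]=U$, $[Y,U]=V$, $[V,G]=0$ and
\[
[A,[A,U]]=2\{A,U\}-U+4\ell[Y,G],\qquad [V,[A,U]]=-2UV .
\]
Therefore
\begin{align*}
[A+Y^2,K_1]&=\hf\{Y,\{A,U\}\}+\hf\{Y^2,[A,V]\}=[AY^2,V],\\
[V,K_1]&=-\qt\{U,[A,U]\}-\hf\{Y,UV\}=-\qt[A+Y^2,U^2].
\end{align*}
Together with $[V,U]=0$ this proves the claim.

\medskip
{\bf 2.} We write $\theta$ for the Euler derivative in the variable at hand.
For $\theta=w\,d/dw$ consider the equation
\begin{equation}\label{D}
Dq\equiv\Big[(\theta^2-w)^2-E(\theta^2-w)+\kappa+\beta-(\nu^2-\qt)\,w
-\frac{\beta}{w}\big((\theta-\hf)^2-\ell^2\big)\Big]q=0 .
\end{equation}
Its only singular points are $0$ and $\infty$. For $q=\sum q_uw^u$ it becomes
\begin{equation}\label{rec}
(P(u)+\beta)\,q_u+g(u-\hf)\,q_{u-1}+q_{u-2}
-\beta\big((u+\hf)^2-\ell^2\big)\,q_{u+1}=0,
\end{equation}
where
\[
P(u)=u^4-Eu^2+\kappa=(u^2-x_1^2)(u^2-x_2^2),\qquad g(v)=E-2v^2-\nu^2-\qt .
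\]

\st{Theorem.} {\em Let $2\ell$ be a nonnegative integer, let $c\neq0$ and
$\nu$ be real, and put $a=b=c$, $\beta=c^2$. For complex numbers $E,\kappa$
the following conditions are equivalent.}
\begin{itemize}
\item[(i)] {\em The operators $H$ and $K$ have a common eigenvector in
$\mathcal H$ with eigenvalues $E$ and $\kappa$.}
\item[(ii)] {\em Equation \eqref{D} has two linearly independent solutions
$w^{\ell+1/2}f(w)$ with $f$ holomorphic in $\C\setminus\{0\}$.}
\item[(iii)] {\em The recurrence \eqref{rec} has two linearly independent
square summable solutions on the lattice $\ell+\frac12+\Z$.}
\end{itemize}

On any lattice $u_0+\Z$, equation \eqref{rec} gives
$|q_u|\le C|u|^{-2}\max_{|i|\le2}|q_{u+i}|$ for large $|u|$. Hence a square
summable solution decays faster than any exponential. Such solutions are thus
the Laurent coefficients of the solutions of \eqref{D} with multiplier
$e^{2\pi iu_0}$, that is, of the eigenvectors of the monodromy $M$ around
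$w=0$ with this eigenvalue. In particular, (ii) and (iii) are equivalent.

It remains to compare (i) with (iii). In Sections 3--5 we obtain two solutions
of \eqref{D}, with different multipliers, from each perturbation series of the
top. In Sections 6--8 we study the set defined by (iii) and identify it with
the spectrum in a weak field. In Section 9 we pass to an arbitrary field.

\medskip
{\bf 3.} Put $s=p_+$, $z=p_3$, $N=z\partial_z$. Since $\xi_2/\xi_1=(1-z)/s$,
$2\xi_1\bar\xi_1=1+z$ and $2\xi_1\bar\xi_2=s$, every polynomial in
$\mathcal H$ has the form $\xi_1^{2\ell}s^{-\ell}\psi$ with
$\psi\in s^\ell\,\C[s,s^{-1},z]$. On $\psi$ we have, with
$\theta=s\partial_s$,
\begin{equation}\label{chart}
\begin{gathered}
p_-=s^{-1}(1-z^2),\qquad J_3=\theta,\qquad J_+=-s\partial_z,\\
J_-=s^{-1}\big((1-z^2)\partial_z+2\ell-2z\theta\big),\qquad
A=(\theta+N+\hf)^2-\partial_z^2-2\ell\,\partial_z .
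\end{gathered}
\end{equation}
These formulas satisfy the relations of Section 1 for every complex $\ell$,
and they apply to arbitrary complex powers of $s$. Equation \eqref{D} arises
on restricting an eigenfunction to the isotropic line $z=1$ of the complex
sphere.

Let $\mathcal R=\C[\beta]/(\beta^n)$ and take $a=1$, $b=\beta$. Over
$\mathcal R$ the point $w=0$ is a regular singular point of \eqref{D}:
multiplying the coefficient of $\beta^k$ in $q$ by $w^k$ removes the only
negative power of $w$. So formal Laurent solutions over $\mathcal R$ converge.

\st{Lemma 1.} {\em Let $E,\kappa\in\mathcal R$, and let
$\psi=\sum s^m\Phi_m(z)$ satisfy $H\psi=E\psi$, $K\psi=\kappa\psi$. Here
$\Phi_m\in\mathcal R[z]$, and $m$ runs over a subset of $m_0+\Z$ bounded on
the left. Suppose that modulo $\beta$ the lowest nonzero term of $\psi$ has
exponent $m_0$, and that neither $m_0-\ell$ nor $m_0+\nu+\ell+\frac12$ is an
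integer. Then \eqref{D} has a solution in $w^{m_0+\nu}\mathcal R((w))$ whose
lowest term modulo $\beta$ is $w^{m_0+\nu}$.}

\medskip\noindent{\em Proof.} For $k\in m_0-\ell+\Z$ put
\[
f_k=f_k(\psi)=(-2)^k\,\Gamma(k+1)\,\Phi_{k+\ell}(1),\qquad
u=k+\ell+\nu,\qquad v=u-\hf .
\]
Modulo $\beta$ the lowest term of $\psi$ is annihilated by $A+Y^2-E$. This is
an equation in $z$ with exponents $0$ and $\ell-m_0\notin\Z$ at $z=1$. Hence
$\Phi_{m_0}(1)\ne0$ modulo $\beta$.

By \eqref{chart}, for any series $\psi$,
\begin{gather*}
f_k(Y\psi)=uf_k,\qquad f_k(p_3\psi)=f_k,\qquad f_k(p_-\psi)=0,\\
f_k(p_+\psi)=-2kf_{k-1},\qquad f_k(J_-\psi)=f_{k+1}.
\end{gather*}
The equation $H\psi=E\psi$ and the identity $J_-J_+=A-(J_3+\frac12)^2$ now
give
\[
f_k(A\psi)=(E-u^2)f_k-2kf_{k-1},\qquad
f_k(J_+\psi)=f_{k-1}(A\psi)-(v-\nu)^2f_{k-1}.
\]
Since $[A,p_\pm]=\pm2(J_3p_\pm-p_3J_\pm)$, we have
\[
\qt\{Y,[A,U]\}=-(Y-\hf)(J_3p_+-p_3J_+)-\beta(Y+\hf)(J_3p_--p_3J_-).
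\]
So the equation $K\psi=\kappa\psi$ gives
\begin{multline*}
\kappa f_k=u^2f_k(A\psi)+(v-\ell)f_k(J_+\psi)
+2k\big(v(k+\ell)+\qt\big)f_{k-1}\\
+k(k-1)f_{k-2}+\beta(u+\hf-\ell)f_{k+1}.
\end{multline*}
After substitution this becomes the closed relation
\begin{multline*}
P(u)f_k-\big[(v-\ell)g(v)+2v(\nu^2-\qt)\big]f_{k-1}\\
+\big((u-1-\ell)^2-\nu^2\big)f_{k-2}-\beta(u+\hf-\ell)f_{k+1}=0 .
\end{multline*}
For $F=\sum f_k\zeta^u$ and $\theta=\zeta\,d/d\zeta$ it reads
\[
\big[S^2-ES+\kappa-(\nu^2-\qt)X-\beta Q\big]F=0,
\]
where
\[
S=\theta^2+\zeta(\theta+\hf-\ell),\qquad
X=\zeta(\theta+\hf+\ell)+\zeta^2,\qquad Q=(\theta+\hf-\ell)\zeta^{-1}.
\]
Multiplication of $F$ by $e^\zeta$ replaces $\theta$ by $\theta-\zeta$. It
turns $X$ into $X'=\zeta(\theta+\frac12+\ell)$, $S$ into $\theta^2-X'$, and
$Q$ into $Q-1$. Define $q_u$ by
\[
e^\zeta F=\sum\Gamma(u+\hf+\ell)\,q_u\,\zeta^u .
\]
On $q=\sum q_uw^u$ the operator $X'$ acts as $w$, and $Q$ acts as
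$w^{-1}((\theta-\frac12)^2-\ell^2)$. Thus $Dq=0$. All the gamma factors are
finite and nonzero, so the lowest term is as stated, up to a constant factor.
\hfill$\square$

\medskip
{\bf 4.} Consider a linear differential system of rank $2r$ with coefficients
in $\C[w,w^{-1}]$, and put $t=\sqrt w$. Suppose that at infinity it has $r$
independent formal solutions $e^{-\lambda t}\hat y(t)$ and $r$ independent
formal solutions $e^{\lambda t}\hat y(t)$. Here $\lambda>0$, and the $\hat y$
are series in descending powers of $t$, possibly with complex exponents and
logarithms.

Let $\mathcal U$ be the space of solutions that decay exponentially as
$t\to+\infty$. We use the following classical fact \cite{Wa,Si}: the
asymptotic expansion identifies $\mathcal U$ with the space of formal
solutions containing $e^{-\lambda t}$, and it is valid for
$|\arg t|<3\pi/2$. Thus the substitution $t\to e^{2\pi i}t$ in formal
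solutions defines an operator $T$ on $\mathcal U$. The monodromy is
$(My)(t)=y(e^{\pi i}t)$.

\st{Lemma 2.}\footnote{This is the usual relation between subdominant
solutions and Stokes multipliers; compare \cite{Si}.} {\em The space of
solutions is $\mathcal U\oplus M\mathcal U$. There is an operator $\Sigma$ on
$\mathcal U$ such that $\det(\rho-M)=\det(\rho^2-\rho\Sigma-T)$, and the
solutions with multiplier $\rho$ are exactly}
\[
\rho^{-1}Ty+My,\qquad y\in\mathcal U,\quad(\rho^2-\rho\Sigma-T)y=0 .
\]

\noindent{\em Proof.} The nonzero elements of $M\mathcal U$ grow exponentially
on the positive ray, which gives the decomposition. For $y\in\mathcal U$ the
solutions $My$ and $M^{-1}Ty$ have the same expansion on that ray, so their
difference $\Sigma y$ lies in $\mathcal U$. Hence $M^2y=M\Sigma y+Ty$. This
writes $M$ as a block companion matrix, and the assertions follow.
\hfill$\square$

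\st{Lemma 3.} {\em Let $2\ell\in\Z$, and let $E,\kappa,\beta,\nu$ be complex.
If \eqref{D} has two independent solutions with multiplier
$\rho_0=-e^{2\pi i\ell}$, then the eigenvalues of $M$ are $\rho_0$, $\rho_0$,
$e^{2\pi i(\ell+\nu)}$, $e^{2\pi i(\ell-\nu)}$.}

\medskip\noindent{\em Proof.} With $\vartheta=t\,d/dt$ we have
\[
e^{\pm2t}(\theta^2-w)\,e^{\mp2t}=\mp t(\vartheta+\hf)+\qt\vartheta^2 .
\]
Hence $e^{\pm2t}De^{\mp2t}$ equals $t^2((\vartheta+1)^2-\nu^2)$ plus terms with
lower powers of $t$. The method of Frobenius gives two formal solutions for
each sign, with exponents $-1\pm\nu$. So Lemma 2 applies with $r=2$, and $T$
has eigenvalues $e^{\pm2\pi i\nu}$. By hypothesis $1-\rho_0\Sigma-T$ vanishes
on all of $\mathcal U$. Since $\rho_0^2=1$, it follows that
$\rho^2-\rho\Sigma-T=(\rho-\rho_0)(\rho+\rho_0T)$. \hfill$\square$

\medskip
{\bf 5.} Fix $j\in\frac12\Z$, $j\ge0$, a number $m\in\{-j,\dots,j\}$ and an
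irrational $\nu$. In this section $\ell$ is an arbitrary complex number, and
the operators \eqref{chart} act on $s^m\C[s,s^{-1},z]$. The operator $A+Y^2$
is triangular in the basis $s^{m'}z^{d'}$, with diagonal entries
\[
\epsilon(m',d')=(m'+d'+\hf)^2+(m'+\nu)^2 .
\]
Put $d=j-m$. The entry $\epsilon(m,d)$ occurs only once. Indeed, equality
forces $m'=m$ because $\nu$ is irrational, and $m+d'=-j-1$ is impossible.

Perturbation theory therefore gives an eigenvector $\psi$ of $H$, a formal
series in $a$ and $b$, unique up to a factor. By uniqueness it is also an
eigenvector of $K$. In the standard normalization the coefficient of $a^ib^k$
in $\psi$ is $s^{m+i-k}$ times a polynomial in $z$ of degree at most $d+2k$.
The eigenvalues are formal series $E(\beta)$, $\kappa(\beta)$ in $\beta=ab$,
and their coefficients are polynomials in $\ell$. Their constant terms
correspond to $x_1=j+\frac12$, $x_2=m+\nu$.

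\st{Lemma 4.} {\em For $E=E(\beta)$, $\kappa=\kappa(\beta)$ the monodromy of
\eqref{D} satisfies}
\[
\det\big(M-e^{2\pi i(m+\nu)}\big)=\det\big(M+e^{2\pi ij}\big)=0
\quad\mbox{\em in }\C[[\beta]].
\]
{\em For $\beta=0$ equation \eqref{D} has a solution in
$w^{-j-1/2}\C[[w]]$ with lowest term $w^{-j-1/2}$.}

\medskip\noindent{\em Proof.} The coefficients of the two determinants are
entire in $\ell$, and for $\beta=0$ the equation does not contain $\ell$. So
we may exclude countably many values of $\ell$, and assume that the two
conditions of non-integrality in Lemma 1 hold both for $m_0\in m+\Z$ and for
$m_0\in-j-\frac12-\nu+\Z$.

Take $a=1$, $b=\beta$, and work over $\mathcal R$, with $n$ arbitrary. Let
$\mathcal W$ be the finite-dimensional space of sums
$\sum_{k<n}\beta^k\varphi_k(z)$ with $\deg\varphi_k\le d+2k$. By \eqref{HK}
and \eqref{chart}, $H$ and $K$ act on $\mathcal W$-valued functions of $s$.
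The equation $(H-E)\psi=0$ is a system of ordinary differential equations of
second order, with
\[
H=2\big(\theta+\hf(N+\nu+\hf)\big)^2+\hf(N-\nu+\hf)^2
-\partial_z^2-2\ell\,\partial_z-s-\beta s^{-1}(1-z^2).
\]
The point $s=0$ is regular singular, for the reason given before Lemma 1. So
the perturbation series $\psi$ is a true solution, with multiplier
$\rho=e^{2\pi im}$.

The substitution $\psi=s^{-(N+\nu+1/2)/2}\chi$ replaces $\partial_z$ by
$s^{-1/2}\partial_z$ and $z^2$ by $sz^2$. The system becomes
\[
2\theta^2\chi=(s+B)\chi ,
\]
where $B$ is a polynomial in $s^{-1/2}$ with coefficients in
${\rm End}\,\mathcal W$. With $t=\sqrt s$, it has formal solutions
$e^{\mp\sqrt2\,t}t^{-1/2}(\chi_0+\chi_1t^{-1}+\cdots)$ for every
$\chi_0\in\mathcal W$. Hence Lemma 2 applies to the system for $\psi$, and $T$
is the scalar $e^{-2\pi i\nu}$. In the next paragraph $M$ is the monodromy of
this system.

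Write $\psi=\rho^{-1}Ty+My$, where $y\in\mathcal U$ and
$\Sigma y=(\rho-T/\rho)y$. The last equation is unchanged when $\rho$ is
replaced by $\rho'=-T/\rho$. So
\[
\psi'=My-\rho y
\]
is a solution with multiplier $\rho'=e^{2\pi i(-j-1/2-\nu)}$. The operator
$K-\kappa$ acts on the solutions, commutes with $M$ and preserves
$\mathcal U$. It annihilates $\psi$, hence $y$, hence $\psi'$. The
decomposition $\mathcal U\oplus M\mathcal U$ is compatible with reduction
modulo $\beta$. Since $\psi$ is nonzero modulo $\beta$, so are $y$ and
$\psi'$.

Now apply Lemma 1 to $\psi$ and $\psi'$. We obtain solutions of \eqref{D} over
$\mathcal R$ with multipliers $e^{2\pi i(m+\nu)}$ and $-e^{2\pi ij}$, both
nonzero modulo $\beta$. An eigenvector with a unit among its coordinates
forces the corresponding determinant to vanish in $\mathcal R$. As $n$ is
arbitrary, the first assertion follows.

Let $s^{m'}\Phi(z)$ be the lowest term of $\psi'$ modulo $\beta$, and let
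$d'=\deg\Phi$. Then $\epsilon(m',d')=\epsilon(m,d)$. Also $m'+\nu$ is an
exponent of \eqref{D} at $\beta=0$, that is, a root of $P$, so
$m'+\nu=\pm(j+\frac12)$. The upper sign would give
$(j+1+d'-\nu)^2=(m+\nu)^2$, and hence $j+m+d'+1=0$, which is impossible. This
proves the second assertion. \hfill$\square$

\medskip
{\bf 6.} From now on $2\ell$ is a fixed nonnegative integer, $a=b=c$,
$\beta=c^2$, and $(E,\kappa,c,\nu)$ ranges over $\C^4$. On a lattice $u_0+\Z$
we regard \eqref{rec} as an operator from the sequences with
$(1+|u|^4)q_u$ square summable to the square summable sequences. All terms
except $u^4$ are compact. So this is a Fredholm operator of index zero,
holomorphic in the parameters, and the same holds for its principal
submatrices.

Let $\mathbf D$ be this operator on the lattice $\ell+\frac12+\Z$. The
coefficient of $q_{u+1}$ in \eqref{rec} vanishes at $u=\pm\ell-\frac12$.
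Therefore $\mathbf D$ is block lower triangular, with diagonal blocks $D_-$,
$D_0$, $D_+$ corresponding to
\[
u\le-\ell-\hf,\qquad|u|\le\ell-\hf,\qquad u\ge\ell+\hf .
\]
The middle block is absent if $\ell=0$. Since $P$ and $g$ are even, the
reflection $u\to-u$ takes $D_-$ to the transpose of $D_+$. Hence the kernels
of $D_-$ and $D_+$ have the same dimension. Define the closed analytic set
\[
Z=\{(E,\kappa,c,\nu)\in\C^4:\ \ker D_+\ne0,\ \dim\ker\mathbf D\ge2\}.
\]

\st{Lemma 5.} {\em If $c\ne0$, the kernel of each block has dimension at most
one, and the condition $\dim\ker\mathbf D\ge2$ alone defines $Z$. Near any
point of $Z$ at which the kernel of each block has dimension at most one, $Z$
is defined by two holomorphic equations.}

\medskip\noindent{\em Proof.} Let $c\ne0$. Inside a block the coefficient of
$q_{u+1}$ does not vanish, so a vector in the kernel of $D_+$ or $D_0$ is
determined by its first entry. The bound for $D_-$ follows by transposition.
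If $\dim\ker\mathbf D\ge2$, at least two blocks are singular, and so $D_+$ is
singular.

Near a point as in the second assertion, holomorphic changes of bases reduce
each block to the direct sum of a scalar and an identity operator. (For an
absent block we take the scalar $1$.) Eliminating the identity parts, we
obtain a holomorphic matrix
\[
\begin{pmatrix}\delta_-&0&0\\ \alpha_1&\delta_0&0\\
\alpha_3&\alpha_2&\delta_+\end{pmatrix}
\]
whose kernel has the same dimension as that of $\mathbf D$. The functions
$\delta_-$ and $\delta_+$ have the same zeros. Thus $Z$ is given by
\begin{equation}\label{two}
\delta_+=0,\qquad\alpha_1\alpha_2=\alpha_3\delta_0 .
\end{equation}
\hfill$\square$

\medskip
{\bf 7.} We show next that the points of $Z$ cannot escape to infinity while
the field stays bounded. Put $\delta=1/100$.

\st{Lemma 6.} {\em Let $\nu_0$ be real and $c_*>0$. There are arbitrarily
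large $R$ such that $Z$ has no point with $|c|\le c_*$,
$|\nu-\nu_0|\le\delta$ and $\max(|x_1|,|x_2|)=R$.}

\medskip\noindent{\em Proof.} Let $|x_1|\ge|x_2|$, and let $|x_1|$ be large.
The constants $C$ below depend only on $\ell,\nu_0,c_*$. For $0\le\tau\le1$
consider the fourth order operator $P(\theta)+\tau(D-P(\theta))$. Suppose that
it has a nonzero solution $\sum q_uw^u$ on a lattice whose distance from
$\pm x_1,\pm x_2$ is at least $\delta$. On this lattice the numbers
$P_i=|u^2-x_i^2|$ satisfy
\[
P_i\ge\delta\max(\delta,|u|,|x_i|)\ge C^{-1}(1+|u|+|x_i|).
\]
It follows that
\[
|g(u-\hf)|\le C(P_1+P_2),\qquad(1+|u|)^2\le C(1+|x_2|)P_2 .
\]
Put $\mu=(1+|x_2|)\,|x_1|^{-1/2}$. The sequence $|\mu^uq_u|$ tends to zero in
both directions. At a point where it is largest, the recurrence gives
\[
P_1P_2\le|\beta|+\mu\,|g(u-\hf)|+\mu^2+C\mu^{-1}(1+|u|)^2
\le C\,|x_1|^{-1/2}P_1P_2 .
\]
This is impossible for large $|x_1|$.

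Write the eigenvalues of the monodromy as $e^{2\pi iu}$ with $u\in\C/\Z$. We
have shown that for all $\tau$ these exponents $u$ lie in the union of the
four discs of radius $\delta$ centred at $\pm x_1,\pm x_2$. They depend
continuously on $\tau$, and for $\tau=0$ they are the centres. So each
connected component of the union contains an exponent of \eqref{D}, and each
$x_i$ is within $8\delta$ of an exponent.

At a point of $Z$, Lemma 3 now shows that both $x_i$ are within $9\delta$ of
the set $\ell+\{\frac12,\nu_0,-\nu_0\}+\Z$. This set is real, symmetric and
periodic, with at most three points in a period. Any sufficiently large $R$ at
distance at least $\frac16$ from it has the required property.
\hfill$\square$

\medskip
{\bf 8.} Let $\nu_1$ be real and irrational. For $c=0$, $\nu=\nu_1$ the
spectrum of $H$ in $\mathcal H$ is simple, with eigenvectors $|j,m\rangle$.
Each of them continues to a common eigenvector of $H$ and $K$, with
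eigenvalues $E_{jm}(c,\nu)$, $\kappa_{jm}(c,\nu)$ holomorphic near
$(0,\nu_1)$. For irrational $\nu$ the Taylor coefficients in $c$ of this
eigenvector are polynomials on the sphere. By uniqueness, the Taylor series of
its eigenvalues are then the series of Section 5.

\st{Lemma 7.} {\em The points of $Z$ with $c=0$, $\nu=\nu_1$ are exactly those
with}
\[
x_1=j+\hf,\quad x_2=m+\nu_1,\qquad j=\ell,\ell+1,\dots,\quad m=-j,\dots,j,
\]
{\em up to the signs and the order of $x_1,x_2$. Near each of them $Z$
coincides with the graph of $(E_{jm},\kappa_{jm})$.}

\medskip\noindent{\em Proof.} For $c=0$ the recurrence is triangular, and its
square summable solutions vanish for large negative $u$. The block $D_+$ is
singular if and only if $P$ has a root $x_1=j+\frac12$ with
$j\in\ell+\Z_{\ge0}$. The exponents of \eqref{D} at $w=0$ are
$\pm x_1,\pm x_2$. So at a point of $Z$, Lemma 3 gives
$x_2\in\ell\pm\nu_1+\Z$. In particular $x_2\notin\ell+\frac12+\Z$.

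Fix $x_1=j+\frac12$ and let $x_2\notin\ell+\frac12+\Z$. There is always a
solution beginning with $w^{j+1/2}$. A second one must begin with
$w^{-j-1/2}$. It exists if and only if the equations \eqref{rec} with
$u=-j+\frac12,\dots,j+\frac12$ have a nonzero solution
$q_{-j-1/2},\dots,q_{j-1/2}$. The determinant of this system is a polynomial
in $x_2^2$ of degree at most $2j+1$. It is not identically zero, by Lemma 3.
It vanishes at the $2j+1$ distinct points $(m+\nu_1)^2$, by Lemma 4. So it has
no other roots, and the first assertion is proved.

Near one of these points, let $Z_0$ be the set on which \eqref{rec} has a
nonzero square summable solution on each of the lattices $\ell+\frac12+\Z$ and
$\ell+\nu+\Z$. The block $D_0$ is invertible there, so the first condition
says that $D_+$ is singular. At the point itself, $D_+$ and the operator on
the second lattice are triangular, and each has exactly one zero on the
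diagonal. Deleting the corresponding row and column leaves an injective
operator of index zero, which is invertible. The two conditions are therefore
the vanishing of two holomorphic Schur complements. For $c=0$ these equal
$P(j+\frac12)$ and $P(m+\nu)$, and their Jacobian in $(E,\kappa)$ is
$x_2^2-x_1^2\ne0$. Thus $Z_0$ is the graph of a holomorphic map of $(c,\nu)$.

By Lemma 4, $Z_0$ contains the graph of $(E_{jm},\kappa_{jm})$ for real
irrational $\nu$, and hence for all $\nu$ near $\nu_1$. So the two graphs
coincide. By Lemma 3, $Z\subset Z_0$ near the point. By Lemma 5, $Z$ has
dimension at least two there. Since $Z_0$ is a manifold of dimension two,
$Z=Z_0$ near the point. \hfill$\square$

\medskip
{\bf 9.} We can now finish the proof of the Theorem. Fix real $c_0\ne0$ and
$\nu_0$. By Lemma 5, condition (iii) for these parameters means that
$(E,\kappa,c_0,\nu_0)\in Z$.

{\em From} (i) {\em to} (iii). Choose a real irrational $\nu_1$, and put
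$c=\tau c_0$, $\nu=\nu_1+\tau(\nu_0-\nu_1)$, $0\le\tau\le1$. The operators
$H(\tau)$ form a self-adjoint holomorphic family with fixed domain and compact
resolvent. By the theorem of Rellich and Kato \cite[Theorem VII.3.9]{Ka}, such
a family has an orthonormal basis of eigenvectors which, together with their
eigenvalues, are analytic on the whole segment. By ellipticity these vectors
are analytic in every Sobolev norm.

For $\tau=0$ the basis consists of the vectors $|j,m\rangle$, up to phases.
Each basis vector is an eigenvector of $K(\tau)$ for small $\tau$, hence for
all $\tau$. So the basis accounts for all joint eigenvalues at $\tau=1$. For
each vector the analytic curve $\tau\mapsto(E,\kappa,c,\nu)$ lies in $Z$ for
small $\tau$, by Lemma 7. Since $Z$ is a closed analytic set, the whole curve
lies in $Z$.

{\em From} (iii) {\em to} (i). Let $\mathcal S\subset\C^4$ be the set of
$(E,\kappa,c,\nu)$ for which $H$ and $K$ have a common eigenvector with
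eigenvalues $E,\kappa$. It is a closed analytic set. Indeed, $H$ has compact
resolvent for all complex $c,\nu$. Locally the Riesz projection onto the
eigenvalues near $E$ is holomorphic and has finite rank, and its range
consists of smooth vectors. On this range $H$ and $K$ are holomorphic
matrices, and $\mathcal S$ is given by the vanishing of minors.

Let $(E_0,\kappa_0,c_0,\nu_0)\in Z$. Take $c_*>|c_0|$ and choose $R$ as in
Lemma 6, so large that the bounded open set
$\Omega=\{(E,\kappa):|x_1|,|x_2|<R\}$ contains $(E_0,\kappa_0)$. Put
\[
\Delta=\{(c,\nu):\ 0<|c|<c_*,\ |\nu-\nu_0|<\delta\}.
\]
By Lemma 6, the projection of $Z\cap(\Omega\times\Delta)$ to $\Delta$ is
proper. Its fibres are compact analytic subsets of $\C^2$, and so they are
finite. Let $Z'$ be an irreducible component of $Z\cap(\Omega\times\Delta)$
through the given point. By Lemma 5, $\dim Z'\ge2$. By Remmert's proper
mapping theorem \cite{Ch}, the image of $Z'$ is an analytic subset of $\Delta$
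of dimension two, so it is all of $\Delta$.

Choose a real irrational $\nu_1$ with $|\nu_1-\nu_0|<\delta$, and points of
$Z'$ lying over $(c_n,\nu_1)$, where $c_n\to0$. A subsequence converges to a
point of $Z$ with $c=0$, $\nu=\nu_1$. By Lemma 7, $Z$ is contained in
$\mathcal S$ near this limit. Thus $\mathcal S$ contains a nonempty open
subset of $Z'$. Since $Z'$ is irreducible, $Z'\subset\mathcal S$. In
particular $(E_0,\kappa_0)$ is a joint eigenvalue, and the Theorem is proved.

\medskip
We close with four remarks.
\begin{enumerate}
\item For real $c\ne0$ and $\nu$, every complex solution $(E,\kappa)$ of the
monodromy problem (ii) is real, because $H$ and $K$ are symmetric. This is an
analogue for the top of the reality theorem of \cite{MTV}.

\item Equations \eqref{two} are the quantization conditions in scalar form.
For $\ell=\nu=0$ and the lowest state they give
\[
E=\qt-{\textstyle\frac49}c^2+O(c^4),\qquad
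\kappa=-{\textstyle\frac23}c^2+O(c^4),
\]
as does a direct calculation with \eqref{HK}.

\item In the classical limit $\theta$ becomes a number $\mu$, and the
constants $\frac14$ and $\frac12$ in \eqref{D} disappear. For $\nu=0$, with
$\sigma=\mu^2-w$ and $\Pi(\sigma)=\sigma^2-E\sigma+\kappa=\det(\sigma-L)$, the
equation becomes
\[
\mu^2\,\Pi(\sigma)=\sigma\,\Pi(\sigma)+c^2(\sigma-\ell^2).
\]
This is Kowalevskaya's curve of genus two. The reduction depends on the
absence of the term $\nu^2w$. In \eqref{D} that term is $(\nu^2-\frac14)w$, so
in the quantum problem it vanishes for the gyrostats with $\nu=\pm\frac12$,
and not for the top itself.

\item The Theorem describes the joint spectrum as a set. We have not
determined the multiplicities or found closed formulas for the eigenfunctions,
and the higher-dimensional systems of \cite{Pe} are not treated here.
\end{enumerate}

\end{document}
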